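# A short proof of the fibered Farrell–Jones conjecture in K-theory for hyperbolic and virtually nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorem of Bartels, Lück and Reich's *On the Farrell–Jones Conjecture and its applications*, including its two deep inputs: the cases of hyperbolic groups and of virtually abelian groups. A descent argument reduces the conjecture to a counting condition. We verify it using a marker lemma for words in the first case, and the pigeonhole principle in the second.

## 1. Introduction

Fix an associative unital ring $R$. For a group $\Gamma$ and a family $\mathcal F$ of subgroups, let $\mathrm{Iso}(\Gamma,\mathcal F)$ be the statement that the assembly map
$$H^\Gamma_j(E_{\mathcal F}\Gamma;\mathbf K_R)\to K_j(R\Gamma)$$
is bijective for all $j\in\mathbb Z$. A pair $(G,\mathcal F)$ satisfies the *fibered conjecture* if $\mathrm{Iso}(\Gamma,\varphi^*\mathcal F)$ holds for every homomorphism $\varphi:\Gamma\to G$, where $\varphi^*\mathcal F=\{H:\varphi(H)\in\mathcal F\}$. Let $\mathcal{FJ}(R)$ be the class of groups satisfying the fibered conjecture for the family $\mathrm{VCyc}$ of virtually cyclic subgroups.

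**Theorem** (Bartels–Lück–Reich [1]).

1. Hyperbolic groups and virtually nilpotent groups belong to $\mathcal{FJ}(R)$.
2. $\mathcal{FJ}(R)$ is closed under finite direct products.
3. $\mathcal{FJ}(R)$ is closed under directed colimits, with arbitrary structure maps.
4. $\mathcal{FJ}(R)$ is closed under taking subgroups.

### Previous proofs

The difficulty lies in (1). In [1] it is imported from [2, 3] for hyperbolic groups and from Quinn [4] for virtually abelian groups. The simplest later routes I know are the following.

- For hyperbolic groups, Bartels [5] replaces Mineyev's flow space by a coarse one, and builds long thin covers by packing and dimension theory. This is combined with the Bestvina–Mess compactification and the controlled algebra of [2], or its reformulation by Bunke–Kasprowski–Winges [6].
- For virtually abelian groups, Bartels–Farrell–Lück [7] use the Farrell–Hsiang method, which needs hyperelementary induction and a different transfer.
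- Kasprowski–Rüping [8] treat both classes together. They use flow spaces of bicombings and the CAT(0) machinery of Bartels–Lück [9] and Wegner [10].

These works prove more than the theorem above. The claim here is a simpler proof of this theorem at full strength.

### What is new

The main new step is Proposition 3, a counting criterion with a short direct proof. We write the assembly map as the augmentation of a simplicial spectrum, and use a one-sided control condition. Each stratum of the controlled category is then disposed of by an extra degeneracy. This replaces continuously controlled obstruction categories, coarse homology theories and their vanishing theorems. The transfer is one strict dg functor, and it serves for both classes of groups.

The verifications of the criterion in §§4–5 are also new. They use no boundary, flow space, long thin cover, dimension theory or induction theorem.

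Several ideas are borrowed.

- Transferring along a contractible space goes back to Farrell and Jones. Sequences with improving control, filtered by dimension, appear in [2, 6].
- The splitting argument of Lemma 2 is standard in descent theory; compare [11].
- The marker construction is Krieger's [12], and the contraction in Proposition 6 is Rips's.
- Counting lexicographically least geodesics by two intermediate vertices is due to Naryshkin–Vaccaro [13].
- Radial retraction to large balls comes from [9]. Projecting $\mathbb Z^2$ to well-chosen copies of $\mathbb Z$ occurs in the Farrell–Hsiang method [4, 7].
- The formal arguments of §6 are standard, and are included for completeness.

### Background used

Besides textbook topology and group theory, we use that nonconnective K-theory is a functor from small dg categories to spectra with the following properties [14, 15].

- **(K1)** It sends Morita equivalences to equivalences.
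- **(K2)** It preserves finite products and filtered colimits.
- **(K3)** Let $\mathcal U\subset\mathcal A$ be full. If $\mathcal A\to\mathcal Q$ kills $\mathcal U$ and induces an equivalence $\mathbf D(\mathcal A)/\mathbf D(\mathcal U)\simeq\mathbf D(\mathcal Q)$ of derived categories of modules, then $K\mathcal U\to K\mathcal A\to K\mathcal Q$ is naturally a cofibre sequence.

On additive categories this is the K-theory used by Davis and Lück [16] to define $H^\Gamma_*(-;\mathbf K_R)$; see [14, 17]. To keep categories small, take all index sets of objects to be hereditarily countable.

## 2. Localization and descent

The first lemma is a one-sided form of Karoubi's localization sequence; compare [18]. We write $\mathcal A/\mathcal U$ for the quotient by the morphisms that factor through $\mathcal U$.

**Lemma 1.** *Let $\mathcal U$ be a full additive subcategory of an additive category $\mathcal A$. Suppose each $M\in\mathcal A$ has an increasing sequence of direct summands $M_b\in\mathcal U$ such that every morphism from an object of $\mathcal U$ to $M$ factors through some $M_b$. Then $K\mathcal U\to K\mathcal A\to K(\mathcal A/\mathcal U)$ is a cofibre sequence.*

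*Proof.* There is an exact sequence of $\mathcal A$-modules
$$0\to\operatorname{colim}_b\mathcal A(-,M_b)\to\mathcal A(-,M)\to(\mathcal A/\mathcal U)(-,M)\to0 .$$
The first term lies in the localizing subcategory $\mathbf D(\mathcal U)$. The last vanishes on $\mathcal U$, so it is right orthogonal to $\mathbf D(\mathcal U)$. Hence the graded morphisms from $M'$ to $M$ in the Verdier quotient are $(\mathcal A/\mathcal U)(M',M)$, concentrated in degree zero. The coproduct-preserving functor $\mathbf D(\mathcal A)/\mathbf D(\mathcal U)\to\mathbf D(\mathcal A/\mathcal U)$ therefore matches compact generators and their graded morphisms, so it is an equivalence. Apply (K3). ∎

Fix $\varphi:\Gamma\to G$ and a family $\mathcal F$ of subgroups of $G$. A *term* of a matrix $(f_{ji})$ over $R\Gamma$ is a triple $(j,\gamma,i)$ such that $\gamma$ has nonzero coefficient in $f_{ji}$.

For a $\Gamma$-set $S$, let $\mathcal B(S)$ be the following additive category. Its objects are finite families $(s_i)$ of points of $S$. Its morphisms are matrices over $R\Gamma$ all of whose terms satisfy $s_j=\gamma s_i$. A map of $\Gamma$-sets acts on objects and leaves matrices unchanged.

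The Davis–Lück homology theory is the extension of $\Gamma/H\mapsto K\mathcal B(\Gamma/H)$ by homotopy colimits. By (K2), $K\mathcal B$ takes disjoint unions to sums. So for a simplicial $\Gamma$-set $S_\bullet$,
$$H_*^\Gamma(|S_\bullet|;\mathbf K_R)=\pi_*\operatorname{hocolim}K\mathcal B(S_\bullet).$$

Put $V=\coprod_{H\in\mathcal F}G/H$, with $\Gamma$ acting through $\varphi$, and consider the simplicial $\Gamma$-set $[p]\mapsto V^{p+1}$. For $H\le\Gamma$, the fixed set $|(V^H)^{\bullet+1}|$ is contractible if $H\in\varphi^*\mathcal F$ and empty otherwise. Thus $|V^{\bullet+1}|$ is a model for $E_{\varphi^*\mathcal F}\Gamma$.

For any functor $\Phi$ from $\Gamma$-sets to spectra, define
$$\operatorname{Cof}\Phi=\operatorname{cofibre}\big(\operatorname{hocolim}\Phi(V^{\bullet+1})\to\Phi(\mathrm{pt})\big).$$
This construction preserves objectwise equivalences, cofibre sequences and homotopy colimits. We have shown that
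$$\mathrm{Iso}(\Gamma,\varphi^*\mathcal F)\iff\operatorname{Cof}K\mathcal B\simeq0. \tag{2.1}$$

**Lemma 2.** *If $\Phi(V\times S)\to\Phi(S)$ has a section natural in $S$, then $\operatorname{Cof}\Phi\simeq0$.*

*Proof.* The spectrum $\operatorname{Cof}\Phi$ is a retract of $\operatorname{Cof}\Phi(V\times-)$. The latter vanishes because $V\times V^{\bullet+1}\to V$ has the equivariant extra degeneracy $(v;v_0,\dots,v_p)\mapsto(v;v,v_0,\dots,v_p)$, and every functor preserves extra degeneracies. ∎

## 3. A counting criterion

Let $G$ have a finite symmetric generating set $A$, with word length $|g|$. Consider the following data:

- a contractible simplicial or cubical complex $X$ on which $G$ acts by automorphisms, with integral cellular chain complex $(C(X),\partial)$;
- a finite subcomplex $X_0$;
- an additive map $h:C_*(X)\to C_{*+1}(X)$, not assumed equivariant, such that $r=1-\partial h-h\partial$ has image in $C(X_0)$.

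Put $h_g=ghg^{-1}$. This chain homotopy pulls $X$ into $gX_0$. A *state* is a pair $(g,\sigma)$ with $g\in G$ and $\sigma$ a cell. The *moves* are
$$(g,\sigma)\to(ga,\sigma)\quad(a\in A),\qquad (g,\sigma)\to(g,\tau)\quad(\tau\text{ occurs in }\partial\sigma\text{ or }h_g\sigma).$$
Moves are directed, finitely many start at each state, and the diagonal $G$-action preserves them. A *labelling* is a $G$-map $\lambda$ from the set of states to a $G$-set with stabilizers in $\mathcal F$.

**Proposition 3.** *Let $\mathcal F$ be closed under finite-index overgroups in $G$. Suppose there is $N$ such that for every $n$ there are data $(X,X_0,h,\lambda)$ with $\dim X\le N$ and the following property: for each cell $\sigma$ of $X_0$, the states reachable from $(1,\sigma)$ in at most $n$ moves carry at most $N$ labels. Then $(G,\mathcal F)$ satisfies the fibered conjecture.*

*Proof.* Fix $\varphi:\Gamma\to G$. After composing with $G$-maps, we may assume that all labels lie in $V$.

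**Step 1: weighted modules.** A *weight* is a finitely supported function $w:V\to\{0,1,2,\dots\}$. The groups $G$ and $\Gamma$ act on weights by translation. Let $w^{(1)}\ge w^{(2)}\ge\cdots$ be the values of $w$, listed with multiplicity and padded with zeros. Call $w^{(1)}$ the *level* of $w$.

Define an additive category $\mathcal D(S)$ as follows. An object is a family $(s_i,w_i)$ of points of $S$ and weights, with finitely many indices at each level. A morphism is a matrix over $R\Gamma$ for which there is a constant $c$ such that every term $(j,\gamma,i)$ satisfies
$$s_j=\gamma s_i,\qquad w_j^{(1)}=w_i^{(1)},\qquad w_j\le\gamma w_i+c\ \text{ pointwise}. \tag{3.1}$$
The constants add under composition. Let $p_n:\mathcal D(S)\to\mathcal B(S)$ take the part of level $n$.

Let $\mathcal D_k(S)$ be the full subcategory of objects with $\sup_iw_i^{(k+1)}<\infty$. The objects of $\mathcal D_0(S)$ are the finite families. For these a constant $c$ always exists, so the $p_n$ give an equivalence $\mathcal D_0\simeq\bigoplus_n\mathcal B$.

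**Step 2: $\operatorname{Cof}K\mathcal D_{k-1}\to\operatorname{Cof}K\mathcal D_k$ is an equivalence for $k\ge1$.**

For $M\in\mathcal D_k(S)$, let $M_b\in\mathcal D_{k-1}(S)$ be the summand on the indices with $w_j^{(k)}\le b$. Condition (3.1) implies $w_j^{(k)}\le w_i^{(k)}+c$. So every morphism from an object of $\mathcal D_{k-1}(S)$ to $M$ factors through some $M_b$, and Lemma 1 applies.

Put $\mathcal Q=\mathcal D_k/\mathcal D_{k-1}$. Two matrices agree in $\mathcal Q(S)$ exactly when their $j$-th rows agree for all $j$ with $w_j^{(k)}$ sufficiently large. In particular, $\mathcal Q(V\times S)\to\mathcal Q(S)$ is faithful. By Lemma 2, it suffices to give this functor a natural section.

The $G$-stabilizer of a $k$-element subset of $V$ has a finite-index subgroup fixing a point of $V$, so it belongs to $\mathcal F$. Hence there is a $G$-map $t$ from the set of $k$-element subsets of $V$ to $V$. If $w^{(k)}>w^{(k+1)}$, let $\operatorname{top}(w)$ be the set of the $k$ heaviest points, and put $t(w)=t(\operatorname{top}w)$. For other weights choose $t(w)\in V$ arbitrarily. Lift objects by
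$$(s_i,w_i)\longmapsto\big((t(w_i),s_i),w_i\big).$$

Let $f$ be a morphism of $\mathcal D_k(S)$ with constant $c\ge 0$, and let $b$ bound $w^{(k+1)}$ on its source and target. Consider a term $(j,\gamma,i)$ with $w_j^{(k)}>b+c$. By (3.1), $\gamma w_i$ exceeds $b$ at all $k$ points of $\operatorname{top}(w_j)$. It exceeds $b$ at no more than $k$ points. Hence
$$\operatorname{top}(w_j)=\gamma\operatorname{top}(w_i),\qquad t(w_j)=\gamma\,t(w_i).$$
So $f$ becomes a morphism between the lifted objects once its rows with $w_j^{(k)}\le b+c$ are replaced by zero.

Thus every morphism of $\mathcal Q(S)$ lifts. By faithfulness the lift is unique, so the lifts form an additive functor, strictly natural in $S$. This is the required section.

It follows that $\operatorname{Cof}K\mathcal D_N\simeq\operatorname{Cof}K\mathcal D_0\simeq\bigoplus_n\operatorname{Cof}K\mathcal B$. Therefore
$$\text{each element of }\pi_*\operatorname{Cof}K\mathcal D_N\text{ is killed by }p_n\text{ for all large }n. \tag{3.2}$$

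**Step 3: weights on cells.** For each $n\ge1$, choose data as in the hypothesis for $2n$ moves, and call the complex $X^n$. For a state $y$ of $X^n$ put
$$w_y(v)=\max\{0,\ n-\operatorname{dist}(y,v)\},$$
where $\operatorname{dist}(y,v)\le\infty$ is the least number of moves from $y$ to a state labelled $v$. This is a weight of level $n$. We have $w_{gy}=gw_y$, and $w_{y'}\le w_y+1$ for each move $y\to y'$. Write $w_\sigma=w_{(1,\sigma)}$. Since $(1,g\sigma)=g(g^{-1},\sigma)$, we obtain
$$w_\tau\le w_\sigma+1\quad(\tau\text{ in }\partial\sigma\text{ or }h\sigma),\qquad w_{g\sigma}\le gw_\sigma+|g|. \tag{3.3}$$

The *depth* of a cell $\sigma$ is the least number of moves from a state $(1,\sigma_0)$, with $\sigma_0$ in $X^n_0$, to some translate of $(1,\sigma)$. It may be infinite. Directly from the definitions:

- The cells of depth $0$ are those of $X_0^n$, and only finitely many cells of $X^n$ have any given finite depth.
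- The maps $\partial$ and $h$ raise depth by at most $1$, and $g\in G$ raises it by at most $|g|$.
- If $\sigma$ has depth at most $n$, then $w_\sigma$ is supported on at most $N$ points.

Let $C^n\subset C(X^n)$ be spanned by the cells of finite depth. It is preserved by $G$, $\partial$ and $h$, and contains the image of $r$. So its inclusion is a chain homotopy equivalence, with inverse $r$. Hence the $G$-invariant augmentation $C^n\to\mathbb Z$ is a nonequivariant chain homotopy equivalence.

**Step 4: the transfer.** Enlarge an additive category $\mathcal A$ by formal countable direct sums, with column-finite matrices as morphisms. Let $P\mathcal A$ be the dg category of those bounded complexes in the enlargement that are homotopy retracts of bounded complexes in $\mathcal A$. The inclusion $\mathcal A\to P\mathcal A$ is natural in $\mathcal A$. It is a Morita equivalence, since it is fully faithful and its image generates under shifts, cones and retracts.

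For $s\in S$, let $T_k(s)$ be the family of pairs $(s,w_\sigma)$, where $\sigma$ runs through the cells of depth $k$ in all the $X^n$. Grade it by $\dim\sigma\in\{0,\dots,N\}$. It is a graded object of $\mathcal D_N(S)$: we have $w_\sigma^{(N+1)}=0$ if $n\ge k$, and $w_\sigma\le k$ otherwise. Form the formal sum
$$T(s)=\bigoplus_{k\ge0}T_k(s).$$

By (3.3) and the depth bounds, the integer matrices $\partial$ and $h$ define graded endomorphisms of $T(s)$. So $T(s)$ is a complex. Its identity is homotopic to $r$, which factors through the subcomplex $T_0(s)$. Thus $T(s)\in P\mathcal D_N(S)$.

For $\alpha\in R$ and $\gamma\in\Gamma$, let $T(\alpha\gamma):T(s)\to T(\gamma s)$ be $\alpha\gamma$ times the signed permutation matrix by which $\varphi(\gamma)$ acts on cells. By (3.3) and the depth bounds this is a morphism. It commutes with $\partial$, and the assignment respects composition. Extending additively gives a dg functor
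$$T:\mathcal B(S)\to P\mathcal D_N(S),$$
strictly natural in $S$.

For $n\ge1$ we have $p_nT(s)=C^n\otimes s$. The augmentation is a natural transformation from $p_nT$ to the inclusion $\mathcal B(S)\to P\mathcal B(S)$, and it is an objectwise homotopy equivalence by Step 3. So $p_nT$ is a Morita equivalence for every $S$. Using (K1) to identify $KP\mathcal A$ with $K\mathcal A$, we find that the composite
$$\pi_*\operatorname{Cof}K\mathcal B\xrightarrow{\ T\ }\pi_*\operatorname{Cof}K\mathcal D_N\xrightarrow{\ p_n\ }\pi_*\operatorname{Cof}K\mathcal B$$
is an isomorphism for every $n\ge1$. By (3.2), it kills any given element when $n$ is large. Hence $\operatorname{Cof}K\mathcal B\simeq0$, and (2.1) finishes the proof. ∎

## 4. Hyperbolic groups

Let $d$ be the word metric, and let $B_\rho(x)$ denote a closed ball in $G$. Paths are edge paths in the Cayley graph.

Our labels lie in the $G$-set $\Lambda$ of subsets of $G$ of the form $\langle z\rangle F$, with $z\in G$ and $F$ finite and nonempty. The stabilizer of such a set acts freely on it, so it contains $\langle z\rangle$ with index at most $|F|$. Thus $\Lambda$ has virtually cyclic stabilizers.

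**Lemma 4.** *For every $m\ge1$ there are $b$ and a $G$-map $\nu$ from paths of length $2b$ to $\Lambda$ with the following property. On the length-$2b$ subpaths of any path of length at most $2b+m$, the map $\nu$ takes at most four values.*

*Proof.* Consider a path with vertices $x_0,x_1,\dots$. The *window* at position $i$ is the word spelled from $x_i$ to $x_{i+3m}$, when this exists. Call a word of length $3m$ *periodic* if it has a period at most $m$. Fix a list $u_1,\dots,u_M$ of all nonperiodic words of length $3m$.

Mark positions in $M$ rounds. In round $j$, mark each position with window $u_j$ that is not within $m$ of a position marked in an earlier round.

Two occurrences of the same nonperiodic window are more than $m$ apart, so any two marks are more than $m$ apart. Each position with a nonperiodic window is within $m$ of a mark. By induction, whether $i$ is marked after round $j$ depends only on the windows at positions within $(j-1)m$ of $i$.

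Put $b=(M+3)m$. For a position $i$ at least $b$ from both ends, define $\nu_i\in\Lambda$ as follows.

- **(a)** If there is a mark within $m$ of $i$, take the first such mark $j$ and put $\nu_i=\{x_j\}$.
- **(b)** Otherwise the window at $i$ has least period $p\le m$. Extend that subpath periodically in both directions, and let $\nu_i$ be the resulting vertex set $\langle x_{i+p}x_i^{-1}\rangle\{x_i,\dots,x_{i+p-1}\}$.

The value $\nu_i$ depends only on the subpath from $x_{i-b}$ to $x_{i+b}$, and does so equivariantly. This defines $\nu$.

Let $i$ range over an interval $J$ of length at most $m$. At most three marks lie within $m$ of $J$, so (a) gives at most three values.

The positions of type (b) in $J$ form an interval, because a mark within $m$ of a point between two of them would be within $m$ of one of them. For adjacent positions $i,i+1$ of type (b), the two periodic words agree on $3m-1\ge2m$ consecutive letters. Bi-infinite words $u,v$ with periods $p,q$ that agree on $p+q$ consecutive letters are equal. Indeed, at the next position $t$,
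$$u_t=u_{t-p}=v_{t-p}=v_{t-p-q}=u_{t-p-q}=u_{t-q}=v_{t-q}=v_t,$$
and the same works backwards. Both periodic paths pass through $x_{i+1}$ at time $i+1$, so they coincide. Hence (b) gives at most one value. ∎

Now let $G$ be hyperbolic. Fix an integer $\delta\ge1$ for which two standard forms of hyperbolicity hold. First, every vertex on a side of a geodesic quadrilateral is within $\delta$ of a vertex on another side. Second,
$$d(x,y)+d(z,t)\le\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}+\delta. \tag{4.1}$$
Put $N_0=4|B_\delta(1)|^2$.

**Lemma 5.** *For every integer $\rho\ge 0$ there is a $G$-map $\mu:G\times G\to\Lambda$ that takes at most $N_0$ values on $B_\rho(g)\times B_\rho(x)$ whenever $d(g,x)$ is sufficiently large.*

*Proof.* Order $A$, and let $[g,x]$ be the geodesic from $g$ to $x$ that spells the lexicographically least word. This choice is equivariant, and every subpath of a chosen geodesic is the chosen geodesic between its endpoints.

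Put $e=2\rho+\delta$ and apply Lemma 4 with $m=4e$. Let $\mu(g,x)$ be the value of $\nu$ on the length-$2b$ subpath of $[g,x]$ centred at the middle position $\lfloor d(g,x)/2\rfloor$. If $d(g,x)<2b$, put $\mu(g,x)=\{g\}$.

Fix $g,x$ far apart. Let $p_-$ and $p_+$ be the vertices of $[g,x]$ lying $b+e$ before and after the middle. Both are more than $\rho+\delta$ from $g$ and $x$. So for $g'\in B_\rho(g)$ and $x'\in B_\rho(x)$, the geodesic $[g',x']$ contains vertices $q_\pm\in B_\delta(p_\pm)$.

The position of $q_\pm$ on $[g',x']$ differs from that of $p_\pm$ on $[g,x]$ by at most $\rho+\delta$. The two middle positions differ by at most $\rho$. Hence $q_-$ lies before and $q_+$ after the middle of $[g',x']$, at distances between $b$ and $b+2e$.

Thus $\mu(g',x')$ is the value of $\nu$ on a subpath of $[q_-,q_+]$, which has length at most $2b+m$. There are at most $|B_\delta(1)|^2$ pairs $(q_-,q_+)$, and each gives at most four values. ∎

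**Proposition 6.** *Every hyperbolic group belongs to $\mathcal{FJ}(R)$.*

*Proof.* We verify the hypothesis of Proposition 3 for $\mathrm{VCyc}$. Let $X$ be the Rips complex whose simplices are the nonempty subsets of $G$ of diameter at most $2\delta$. It is finite-dimensional. For an integer $L\ge\delta$, let $X_0$ be the full subcomplex on $B_L(1)$.

*The homotopy.* For $|x|>L$, let $x'$ be the vertex of $[1,x]$ at distance $\delta$ from $x$. If $|y|\le|x|$ and $d(x,y)\le2\delta$, then (4.1) gives
$$d(x',y)+|x|\le\max\{\delta+|y|,\ |x|-\delta+d(x,y)\}+\delta\le|x|+2\delta,$$
so $d(x',y)\le2\delta$.

List the vertices outside $B_L(1)$ as $x_1,x_2,\dots$ in order of nondecreasing length. Let $X_j$ be the full subcomplex on $B_L(1)\cup\{x_1,\dots,x_j\}$. By the inequality, adding $x_j'$ to a simplex of $X_j$ containing $x_j$ gives a simplex. So $x_j\mapsto x_j'$ defines a simplicial deformation retraction $r_j:X_j\to X_{j-1}$. Taking $L=\delta$, when $X_0$ is a simplex, shows that $X$ is contractible.

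On chains, $1-r_j=\partial c_j+c_j\partial$, where $c_j\sigma$ is the oriented cone $[x_j',\sigma]$ if $x_j\in\sigma$, and zero otherwise. (A simplex with a repeated vertex is zero.) Define $h=0$ on $C(X_0)$, and recursively $h=c_j+hr_j$ on $C(X_j)$. These definitions are compatible, and $1-\partial h-h\partial=r_1\cdots r_j$ on $C(X_j)$.

Every vertex $y$ of a simplex in $h\sigma$ arises from a vertex $x$ of $\sigma$ by applying the operation $x\mapsto x'$ zero or more times, always to points outside $B_L(1)$. Therefore
$$|y|\le|x|,\qquad d(x,y)\le\max\{|x|-L,0\}+\delta. \tag{4.2}$$

*The labels.* Given $n$, put $\rho=n(n+\delta)+2\delta$, take $\mu$ from Lemma 5, and then take $L\ge8\rho$ large. Since $G$ acts freely on states, we can choose a vertex $x=x(g,\sigma)\in\sigma$ equivariantly. Define $\lambda(g,\sigma)\in\Lambda$ by
$$\lambda(g,\sigma)=\begin{cases}\sigma&\text{if }d(g,x)\le L/2,\\ \mu(g,x)&\text{otherwise.}\end{cases}$$

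*The count.* Fix a simplex $\sigma_0$ of $X_0$ and a vertex $z\in\sigma_0$. Let $(g,\sigma)$ be reachable from $(1,\sigma_0)$ in at most $n$ moves. By (4.2), only moves that change $g$ can increase the largest distance from $g$ to a vertex of $\sigma$. So $\sigma\subset B_{L+n}(g)$. By (4.2) again, each move displaces vertices by at most $n+\delta$. Hence
$$g\in B_\rho(1),\qquad\sigma\subset B_\rho(z).$$

If a label of the second kind occurs, then $|z|>L/2-2\rho$. For large $L$, Lemma 5 bounds the number of such labels by $N_0$.

If a label of the first kind occurs, then $|z|\le L/2+2\rho$. All the states under consideration then satisfy $\sigma\subset B_L(g)$, so $h_g\sigma=0$. Thus every $\sigma$ is a face of $\sigma_0$, and there are at most $2^{\dim X+1}$ such labels.

So $N=N_0+2^{\dim X+1}$ works for every $n$. ∎

## 5. Groups that virtually map onto $\mathbb Z^2$

**Proposition 7.** *Let $G$ be finitely generated, and suppose a subgroup $G_0$ of finite index $m$ admits a surjection $\psi:G_0\to\mathbb Z^2$. Then $G$ satisfies the fibered conjecture for the family of subgroups of infinite index.*

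*Proof.* This family is closed under finite-index overgroups. We verify the hypothesis of Proposition 3 with $N=12m$. Fix $n$.

*The complex.* Let $E$ be the space of maps $x:G\to\mathbb R^2$ with $x(kg)=x(g)+\psi(k)$ for $k\in G_0$. Let $G$ act by $(gx)(t)=x(tg)$. Evaluation at right coset representatives $t_1=1,t_2,\dots,t_m$ gives coordinates $\pi_i:E\to\mathbb R^2$, which identify $E$ with the Euclidean space $(\mathbb R^2)^m$.

The group acts by permuting the factors and translating by integer vectors. In particular, each $g$ determines an index $i$ with
$$\pi_1(g^{-1}x)=\pi_i(x-g0),\qquad\pi_i(g0)\in\mathbb Z^2. \tag{5.1}$$
Let $X$ be the $G$-invariant cubulation of $E$ with vertex set $q^{-1}\mathbb Z^{2m}$. Take the integer $q$ so large that cubes have diameter at most $\eta\le1$. Let $X_0$ be the union of the closed cubes meeting the ball of radius $L\ge1$ about $0$. We will choose $L$ large and $\eta$ small at the end.

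*The homotopy.* Let $H$ be the straight-line homotopy from the identity to the nearest-point projection onto this ball. It is $1$-Lipschitz at each time. Approximate $H$ cellularly relative to time zero, working cell by cell inside the smallest subcomplex containing the image of the closed cell. This gives $h$ as in §3, with every cell of $h\sigma$ lying in a closed cube that meets $H(\sigma\times[0,1])$.

Consequently, for a move $(g,\sigma)\to(g,\tau)$, the centres $x$ of $\sigma$ and $x'$ of $\tau$ satisfy
$$\Big|x'-x+t\,\frac{x-g0}{L}\Big|\le2\eta \tag{5.2}$$
for some $t\in[0,L]$ with $t\le\max\{|x-g0|-L,0\}$. For a boundary move, take $t=0$.

Start at $(1,\sigma_0)$, where $\sigma_0$ is a cell of $X_0$ with centre $z$, so $|z|\le L+1$. Make at most $n$ moves, and write $(g,\sigma)$ for the current state and $x$ for the centre of $\sigma$. Implied constants below may depend on $n$, but not on $L$, $\eta$ or $z$.

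Each move changes $g0$ by $O(1)$ and increases $|x-g0|$ by at most $O(1)$. Hence $|x-g0|\le L+O(1)$ throughout. So $t=O(1)$ in (5.2), and $x-z=O(1)$. This gives the first estimate below, and summing (5.2) gives the second:
$$\frac{x-g0}{L}=\frac zL+O(1/L),\qquad x=z-t\,\frac zL+O(\eta+1/L)\quad\text{with }0\le t\le c. \tag{5.3}$$
Here $c\ge1$ is independent of $L$, $\eta$ and $z$.

*The labels.* For each $u\in\mathbb R^2$, the pigeonhole principle gives a nonzero $\ell\in\mathbb Z^2$ with $|\ell\cdot u|<1/(2c)$. This condition is open in $u$. By compactness, $[-2,2]^2$ can be cut into a fine square grid such that one $\ell$ works on each small square.

We obtain a function $u\mapsto\ell_u\in\mathbb Z^2\setminus\{0\}$ on $[-2,2]^2$ with finitely many values and with $|\ell_u\cdot u|<1/(2c)$. It takes at most four values on any set of diameter less than the grid spacing. Extend it to $\mathbb R^2$ by a nonzero constant. This function is independent of $L$ and $\eta$.

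For a cell $\sigma$ with centre $x$, let $\lambda(1,\sigma)$ be the hyperplane
$$\{y\in E:\ \ell\cdot\pi_1(y)=\lfloor\ell\cdot\pi_1(x)\rfloor\},\qquad\ell=\ell_{\pi_1(x)/L}.$$
Its stabilizer meets $G_0$ in $\ker(\ell\cdot\psi)$, so it has infinite index in $G$. Extend $\lambda$ equivariantly. By (5.1),
$$\lambda(g,\sigma)=\{y:\ \ell_u\cdot\pi_i(y)=\lfloor\ell_u\cdot\pi_i(x)\rfloor\},\qquad u=\pi_i(x-g0)/L.$$

*The count.* Consider the states reachable from $(1,\sigma_0)$ in at most $n$ moves. There are $m$ choices of $i$. For each, (5.3) gives $u=\pi_i(z)/L+O(1/L)$. So for large $L$ we have $u\in[-2,2]^2$, and there are at most four choices of $\ell_u$. Also by (5.3),
$$\ell_u\cdot\pi_i(x)-\ell_u\cdot\pi_i(z)=-t\,\ell_u\cdot u+O(\eta+1/L).$$
For large $L$ and small $\eta$, this has absolute value less than $1$. Given $i$ and $\ell_u$, the integer part therefore takes at most three values. There are at most $12m$ labels. ∎

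## 6. Proof of the theorem

**Lemma 8** (transitivity). *Let $\mathcal F\subset\mathcal F'$ be families of subgroups of $\Gamma$, and suppose $\mathrm{Iso}(H,\mathcal F|_H)$ holds for all $H\in\mathcal F'$. Then $\mathrm{Iso}(\Gamma,\mathcal F)$ and $\mathrm{Iso}(\Gamma,\mathcal F')$ are equivalent.*

*Proof.* We have $\Gamma/H\times E_{\mathcal F}\Gamma\cong\Gamma\times_HE_{\mathcal F}\Gamma$. Under the induction isomorphism, its projection to $\Gamma/H$ induces the assembly map for $(H,\mathcal F|_H)$, which is bijective for $H\in\mathcal F'$. Induction over skeleta and passage to the colimit show that $E_{\mathcal F'}\Gamma\times E_{\mathcal F}\Gamma\to E_{\mathcal F'}\Gamma$ is a homology isomorphism. Its source is a model for $E_{\mathcal F}\Gamma$. ∎

**Corollary 9.** *Let $p:G\to Q$ be a homomorphism. Suppose $(Q,\mathcal F)$ satisfies the fibered conjecture, $\mathcal F\supset\mathrm{VCyc}$, and $p^{-1}(H)\in\mathcal{FJ}(R)$ for all $H\in\mathcal F$. Then $G\in\mathcal{FJ}(R)$.*

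*Proof.* Given $\varphi:\Gamma\to G$, apply Lemma 8 to $\varphi^*\mathrm{VCyc}\subset(p\varphi)^*\mathcal F$. Its hypothesis holds because $\varphi$ maps each member of the larger family into some $p^{-1}(H)$ with $H\in\mathcal F$. ∎

**Subgroups (4).** A homomorphism to a subgroup of $G$ is a homomorphism to $G$, with the same pulled-back family.

**Colimits (3).** Let $G=\operatorname{colim}G_i$ with $G_i\in\mathcal{FJ}(R)$, and let $\varphi:\Gamma\to G$. Put $\Gamma_i=\Gamma\times_GG_i$. Filtered colimits commute with pullbacks, so $\Gamma=\operatorname{colim}\Gamma_i$.

Let $\mathcal F_i\subset\mathcal F_i'$ be the families of subgroups of $\Gamma_i$ with virtually cyclic image in $G_i$ and in $G$, respectively. By assumption, $\mathrm{Iso}(H,\mathcal F_i|_H)$ holds for every $H\le\Gamma_i$. Lemma 8 gives $\mathrm{Iso}(\Gamma_i,\mathcal F'_i)$.

Use the set $V$ associated to $(G,\mathrm{VCyc})$, and indicate the acting group by a subscript. By (2.1), $\operatorname{Cof}K\mathcal B_{\Gamma_i}\simeq0$ for all $i$. For every $\Gamma$-set $S$ we have $\mathcal B_\Gamma(S)=\operatorname{colim}\mathcal B_{\Gamma_i}(S)$. So (K2) gives $\operatorname{Cof}K\mathcal B_\Gamma\simeq0$.

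**Hyperbolic and virtually nilpotent groups (1).** The hyperbolic case is Proposition 6. By (3), it remains to treat a finitely generated virtually nilpotent group $G$. We induct on its Hirsch length. If $G$ is virtually cyclic, there is nothing to prove.

Otherwise let $G_0$ be a nilpotent subgroup of finite index, with lower central series $(\gamma_j)$. Suppose $G_0^{\rm ab}$ had rank at most one. Then $\bigwedge^2G_0^{\rm ab}$ and its quotient $\gamma_2/\gamma_3$ would be finite. Each $\gamma_{j+1}/\gamma_{j+2}$ is a quotient of $(\gamma_j/\gamma_{j+1})\otimes G_0^{\rm ab}$, so $[G_0,G_0]$ would be finite. Then $G$ would be virtually cyclic, a contradiction.

So $G_0$ surjects onto $\mathbb Z^2$, and Proposition 7 applies. The subgroups of infinite index in $G$ include all virtually cyclic subgroups. They are finitely generated and virtually nilpotent of smaller Hirsch length, so they lie in $\mathcal{FJ}(R)$. Corollary 9 with $p=\mathrm{id}$ completes the induction.

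**Products (2).** Let $G_1,G_2\in\mathcal{FJ}(R)$. Corollary 9 for the projection $G_1\times G_2\to G_2$ reduces the claim to the groups $G_1\times H_2$ with $H_2$ virtually cyclic. Projecting these to $G_1$ reduces it to the groups $H_1\times H_2$ with both factors virtually cyclic. These are virtually abelian, so (1) applies. ∎
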